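\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\del}{\partial}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sectoriality by a single dilation]{Sectoriality by a single dilation \\
on manifolds of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
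Bahuaud, Guenther, Isenberg and Mazzeo showed that admissible elliptic systems on a
complete manifold of bounded geometry are sectorial on little H\"older spaces. We give
a short proof of this theorem. After one fixed dilation, constant coefficient
resolvents can be summed to a two-sided parametrix whose errors are small on an
entire half-plane of spectral parameters. The only analytic input is that the heat
kernel of a constant coefficient system is a Schwartz function. The proof uses no
pseudodifferential calculus, multiplier theorem, interpolation or compactness
argument, and it does not presuppose Schauder estimates.
\end{abstract}

\maketitle

\section{Introduction}

The semigroup approach to a geometric flow starts from a resolvent estimate. If the
linearized operator $L$ is \emph{sectorial} on a Banach space $X$, which means roughly
that $(\lambda-L)^{-1}$ exists and decays like $|\lambda|^{-1}$ outside an acute sector
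opening to the right, then $e^{-tL}$ is an analytic semigroup, and the theory in
\cite{Lunardi} becomes available. For nonlinear problems on noncompact manifolds a
convenient choice of $X$ is a little H\"older space $h^{k,\alpha}$. Our purpose is to
give an elementary proof of the following result, the main theorem of \cite{BGIM}.
The terminology is recalled in \S\ref{sec:background}.

\begin{maintheorem}[Bahuaud--Guenther--Isenberg--Mazzeo]\label{thm:A}
Fix integers $m\ge1$, $k\ge0$ and exponents $0<\alpha<\alpha'<1$. Suppose that the
complete manifold $(M^n,g)$ has bounded geometry of order $\ell+\alpha'>m+k+\alpha$, and
that $E\to M$ is a uniform vector bundle. Then every admissible operator $L$ of order
$m$ on $E$, with domain $h^{m+k,\alpha}(M;E)$, is sectorial on $h^{k,\alpha}(M;E)$.
\end{maintheorem}

We deduce this from a statement about the full H\"older spaces $\calC^{k,\alpha}$, which
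asks less of the coefficients.

\begin{maintheorem}\label{thm:B}
Let $M$ and $E$ be as above. Let $L$ be an operator of order $m$ on $E$ whose
coefficients are uniformly bounded in $\calC^{k,\alpha}$ in normal coordinates, and
suppose that for some $c>0$ and all $(x,\xi)\in T^*M$,
\begin{equation}\label{eq:ell}
\Re z\ge c|\xi|^m\quad\text{for every eigenvalue $z$ of the principal symbol }
\sigma_m(L)(x,\xi).
\end{equation}
Then there are constants $\omega<0$ and $C$ such that, whenever $\Re\lambda\le\omega$,
the map $\lambda-L:\calC^{m+k,\alpha}(M;E)\to\calC^{k,\alpha}(M;E)$ is bijective and its
inverse has norm at most $C$.
\end{maintheorem}

Here is the idea. Since $\lambda(\lambda-L)^{-1}=I+L(\lambda-L)^{-1}$, the decay of the
resolvent follows from the bound in Theorem~\ref{thm:B}, in which no power of
$\lambda$ appears. Such a bound survives any fixed change of equivalent norms, so we
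are free to dilate the manifold once. We cover $M$ by balls of radius $\delta$ and
magnify them by $\delta^{-2}$. On each magnified ball the coefficients are nearly
constant, because the ball was small, and a cutoff function is nearly constant,
because the ball is now large. Thus freezing coefficients and commuting with cutoffs
both produce differential operators which have small coefficients and do not contain
$\lambda$. A Neumann series finishes the proof, for all $k$ and all $\lambda$ in the
half-plane at once.

The proof in \cite{BGIM} also dilates, but by the varying factor $|\lambda|^{1/m}$. The
natural estimates then hold in norms which depend on $\lambda$, and further work is
needed to return to fixed norms. That proof combines a semiclassical pseudodifferential
parametrix, Schauder estimates, blowup arguments on pointed limits of $M$,
interpolation, and a separate approximation argument for coefficients of finite
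regularity. None of these is needed once the dilation is independent of $\lambda$.

Closer to our argument are those of Shao and Simonett \cite{SS} and Amann \cite{Amann},
who obtain generation and maximal regularity theorems when the geometry is bounded to
all orders. They patch together Euclidean solution operators, relying on Fourier
multiplier theorems in Besov spaces and on interpolation theory. For a class of second
order operators, Angenent and Knopf \cite[\S4]{AK} similarly patch the resolvents of
variable coefficient operators on $\RR^n$, using a quadratic partition of unity and an
interpolation inequality. Our parametrix has the same shape as theirs. The scheme of
freezing, patching and summing a Neumann series is classical \cite{AV,LSU}, as is
the use of a time scale which is short relative to the patches \cite{LSU}. The
splitting of a Laplace integral in \S\ref{sec:model} is a device of Da Prato and
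Lunardi \cite{DL,Lunardi96}. What we contribute is an arrangement of these ideas in
which one estimate, Lemma~\ref{lem:error}, disposes of every error term. There is no
intermediate variable coefficient problem on $\RR^n$, and lower order terms need no
separate treatment.

The paper is organized as follows. Definitions and routine facts are collected in
\S\ref{sec:background}. Both theorems are proved in \S\ref{sec:proof}, granting an
estimate for constant coefficient operators which is established in \S\ref{sec:model}.
We do not revisit the applications to flows in \cite{BGIM}.

\section{Background}\label{sec:background}

\subsection{Sectoriality}
We place the spectrum to the right, as in \cite{BGIM}.

\begin{definition}
A closed operator $L$ on a complex Banach space $X$ is \emph{sectorial} if there are
$\omega\in\RR$, $\theta\in(0,\pi/2)$ and $C>0$ such that its resolvent set contains
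$S_{\omega,\theta}=\{\lambda\ne\omega:|\arg(\lambda-\omega)|>\theta\}$, and
$\|(\lambda-L)^{-1}\|_{X\to X}\le C/|\lambda-\omega|$ on $S_{\omega,\theta}$.
\end{definition}

The following criterion is standard; compare \cite[Proposition 2.1.11]{Lunardi}.

\begin{lemma}\label{lem:half}
Let $D$ be a Banach space continuously included in $X$, let $L:D\to X$ be bounded, and
let $\omega<0$. If $\lambda-L:D\to X$ is bijective for $\Re\lambda\le\omega$, with
uniformly bounded inverse, then $L$ is sectorial on $X$.
\end{lemma}

\begin{proof}
The operator is closed because its resolvent set is nonempty. The identity
$\lambda(\lambda-L)^{-1}=I+L(\lambda-L)^{-1}$ gives
$\|(\lambda-L)^{-1}\|_{X\to X}\le C_0/|\lambda|\le C_0/|\lambda-\omega|$ on the
half-plane. If $\lambda=\omega+a+ib$ with $0<a<|b|/(2C_0)$, the Neumann series centered
at $\omega+ib$ shows that the resolvent exists and has norm at most
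$2C_0/|b|\le(2C_0+1)/|\lambda-\omega|$. These two regions cover $S_{\omega,\theta}$ for
$\tan\theta=2C_0$.
\end{proof}

\subsection{Manifolds of bounded geometry}
Write $B_\rho$ for the ball of radius $\rho$ about $0\in\RR^n$ and $B_\rho(q)$ for a
geodesic ball. Identify each $T_qM$ isometrically with $\RR^n$.

\begin{definition}
$(M,g)$ has \emph{bounded geometry of order $\ell+\alpha'$} if its injectivity radius
exceeds some $r_0>0$ and, uniformly in $q$, the matrix of $\exp_q^*g$ is bounded in
$\calC^{\ell,\alpha'}(B_{r_0})$ and has bounded inverse.
\end{definition}

Since $\ell$ is an integer, the hypothesis of Theorem~\ref{thm:A} says that
$\ell\ge m+k$. Put $r=r_0/3$. We use two consequences of the definition.
\begin{itemize}
\item[(G1)] For $\rho\le r_0$, the volume of $B_\rho(q)$ is uniformly comparable to
$\rho^n$.
\item[(G2)] For $d(p,q)<2r$, the maps $\tau_{pq}=\exp_p^{-1}\circ\exp_q:B_r\to B_{r_0}$
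are uniformly bounded in $\calC^{\ell+1,\alpha'}$.
\end{itemize}
The first is immediate. For the second, $\tau=\tau_{pq}$ is an isometry between two
metrics uniformly comparable to the Euclidean one, so $D\tau$ is bounded. The
Christoffel symbols $\Gamma$ and $\widetilde\Gamma$ of these metrics are bounded in
$\calC^{\ell-1,\alpha'}$ and satisfy
\[
\del_a\del_b\tau^i=\Gamma_{ab}^e\,\del_e\tau^i
-(\widetilde\Gamma^i_{ef}\circ\tau)\,\del_a\tau^e\,\del_b\tau^f .
\]
This bounds $D^2\tau$, and then the higher derivatives by induction. (When $g$ is not
smooth, the formula is valid because an isometry of $\calC^1$ metrics is $\calC^2$
\cite{CH}.)

A complex vector bundle $E$ of rank $N$ is \emph{uniform} if it is trivialized over
each $B_{r_0}(q)$ and, for $d(p,q)<2r$, the transition matrices $U_{pq}$, written in
normal coordinates at $q$, are uniformly bounded in $\calC^{\ell,\alpha'}(B_r)$. If
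trivializations are given only over a uniform cover, we decrease $r_0$ and restrict
them. Real bundles are complexified. Tensor bundles are uniform by (G2).

\subsection{Function spaces}\label{sec:spaces}
We index H\"older spaces by one noninteger exponent $\nu=\kappa+\vartheta$, where
$\kappa\ge0$ is an integer and $0<\vartheta<1$, so that
$\calC^\nu=\calC^{\kappa,\vartheta}$. On a convex open set $\Omega\subset\RR^n$ the norm
is
\[
\|v\|_{\nu,\Omega}=\sum_{|\beta|\le\kappa}\sup|\del^\beta v|
+\sum_{|\beta|=\kappa}[\del^\beta v]_\vartheta,\qquad
[v]_\vartheta=\sup_{x\ne y}\frac{|v(x)-v(y)|}{|x-y|^\vartheta}.
\]
By convexity, $[v]_\vartheta\le2\sup|v|+\sup|Dv|$. Together with the product and chain
rules, this gives the following facts, \emph{with constants independent of $\Omega$}.
Lower norms are controlled by higher ones, and
$\|av\|_{\nu,\Omega}\le C\|a\|_{\nu,\Omega}\|v\|_{\nu,\Omega}$. If $a\ge1$, a bound for
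$\|a\|_{\nu,\Omega}$ gives one for $\|1/a\|_{\nu,\Omega}$. A bound for
$\|D\tau\|_{\nu,\Omega}$ gives $\|v\circ\tau\|_{\nu,\Omega}\le C\|v\|_{\nu,\RR^n}$.
Finally, the norm is not increased by a substitution $w\mapsto\varepsilon w$ with
$0<\varepsilon\le1$, or by extending a compactly supported function by zero. We make
such extensions without comment.

For $\nu\le\ell+\alpha'$, the space $\calC^\nu=\calC^\nu(M;E)$ is defined by the norm
$\sup_q\|u\circ\exp_q\|_{\nu,B_r}$, computed in the given trivializations. This is
equivalent to the norm defined with covariant derivatives. For $\kappa\le\ell$, the
\emph{little H\"older space} $h^{\kappa+\alpha}=h^{\kappa,\alpha}$ is the closure of
$\calC^{\kappa,\alpha'}$ in $\calC^{\kappa,\alpha}$. As usual, mollification in charts
shows that it is also the closure of the smooth sections in $\calC^{\ell,\alpha'}$. In
particular $h^{m+k,\alpha}$ is dense in $h^{k,\alpha}$. Other conventions at infinity
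are covered in Remark~\ref{rem:conv}. (In \cite{BGIM} the letter $\calC$ denotes the
little spaces.)

\subsection{Admissible operators}
In normal coordinates at $q$, write $L=\sum_{|\beta|\le m}a^q_\beta\,\del^\beta$. Its
principal symbol is $\sigma_m(L)=\sum_{|\beta|=m}a^q_\beta\,(i\xi)^\beta$.

\begin{definition}
$L$ is \emph{admissible} if:
\begin{itemize}
\item[i)] the $a^q_\beta$ are bounded in $\calC^{\ell,\alpha'}(B_{r_0})$, uniformly in $q$;
\item[ii)] all eigenvalues of $\sigma_m(L)$ lie in a fixed sector
$|\arg z|\le\theta'<\pi/2$;
\item[iii)] for every $\zeta$ outside some closed cone in $\{\Re z>0\}\cup\{0\}$, one has
$|(\zeta-\sigma_m(L)(x,\xi))^{-1}|\le C_\zeta(1+|\xi|)^{-m}$ on $T^*M$.
\end{itemize}
\end{definition}

An admissible operator satisfies \eqref{eq:ell}. Indeed, let $z$ be an eigenvalue of
$\sigma_m(L)(x,\xi)$. Condition iii), with $\zeta=-1$ at the point $(x,t\xi)$, gives
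$|1+t^mz|\ge t^m|\xi|^m/C_{-1}$. Letting $t\to\infty$ we get $|z|\ge|\xi|^m/C_{-1}$, and
ii) yields \eqref{eq:ell} with $c=\cos\theta'/C_{-1}$.

\section{Sectoriality on H\"older spaces}\label{sec:proof}

The following proposition is proved in \S\ref{sec:model}.

\begin{prop}\label{prop:model}
Let $A=\sum_{|\beta|=m}a_\beta\del^\beta$, where the $a_\beta$ are constant $N\times N$
matrices with $|a_\beta|\le\Lambda$, and suppose that $A$ satisfies \eqref{eq:ell}. For
$\Re\mu\le-1$ and every noninteger $\nu>0$, the map
$\mu-A:\calC^{\nu+m}(\RR^n)\to\calC^\nu(\RR^n)$ is bijective. The norm of its inverse is
bounded in terms of $n,m,N,\Lambda,c,\nu$ alone.
\end{prop}

Assume now the hypotheses of Theorem~\ref{thm:B}, and put $s=k+\alpha$. Let
$0<\delta<\min(1,r)$, to be fixed later. \emph{Constants called $C$ are independent of
$\delta$, of the chart, and of the spectral parameter.}

\medskip
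\noindent{\bf The dilated atlas.}
Choose a maximal set of points $q_j\in M$ with mutual distances at least $\delta/2$.
The balls $B_{\delta/2}(q_j)$ then cover $M$. Call $j$ a \emph{neighbor} of $i$ if
$d(q_i,q_j)<2\delta$. The balls $B_{\delta/4}(q_j)$ are disjoint, and those of the
neighbors of $i$ lie in $B_{3\delta}(q_i)$. So by (G1), each index has at most $C$
neighbors.

On $B_\delta(q_j)$ we use the coordinates
\[
w\longmapsto\exp_{q_j}(\delta^2w),\qquad w\in\Omega:=B_{1/\delta}.
\]
Let $u_j:\Omega\to\CC^N$ represent a section $u$ in this chart. For $v$ compactly
supported in $\Omega$, let $\iota_jv$ be the section which is represented by $v$ in
this chart and vanishes elsewhere. For $\nu\le\ell+\alpha'$ set
\[
\tn{u}_\nu=\sup_j\|u_j\|_{\nu,\Omega}.
\]
For each fixed $\delta$ this is an equivalent norm on $\calC^\nu(M;E)$. Indeed, the
transition data are uniformly bounded, every ball of radius $\delta/2$ lies in one of
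the charts, and H\"older quotients at larger distances are controlled by supremum
norms.

\begin{lemma}\label{lem:sum}
If $\nu\le\ell+\alpha'$ and each $v_j$ has compact support in $\Omega$, then
\[
\tn{\textstyle\sum_j\iota_jv_j}_\nu\le C\sup_j\|v_j\|_{\nu,\Omega}.
\]
\end{lemma}

\begin{proof}
Only the neighbors of $i$ contribute in the $i$th chart. For such a neighbor $j$ and
all $w\in\Omega$,
\[
(\iota_jv_j)_i(w)=U_{q_iq_j}\bigl(\tau(\delta^2w)\bigr)\,
v_j\bigl(\delta^{-2}\tau(\delta^2w)\bigr),\qquad\tau=\tau_{q_jq_i}.
\]
Here the first factor is read as the inverse of $U_{q_jq_i}(\delta^2w)$ wherever
$\tau(\delta^2w)\notin B_r$. On $B_r$ that inverse matrix is uniformly bounded in
$\calC^{\ell,\alpha'}$, as explained next, so it suffices to treat the formula in the form
\[
(\iota_jv_j)_i(w)=U_{q_jq_i}(\delta^2w)^{-1}\,v_j\bigl(\delta^{-2}\tau(\delta^2w)\bigr).
\]
We shrink $r_0$ at the outset, if necessary, so that the bounds on transition matrices
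hold on whole overlaps; they then apply to $U_{q_jq_i}$ and to its inverse alike. The
differential of $w\mapsto\delta^{-2}\tau(\delta^2w)$ is $(D\tau)(\delta^2w)$. By (G2),
both this and the matrix factor have $\calC^\nu(\Omega)$ norm at most $C$. The product
and composition estimates of \S\ref{sec:spaces} now apply to each of the at most $C$
terms.
\end{proof}

Fix a real $\chi\in\calC_0^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and put
$\eta(w)=\chi(\delta w)$. Then
\begin{equation}\label{eq:eta}
\|\eta\|_{\nu,\Omega}\le C,\qquad
\|\del^\gamma\eta\|_{\nu,\Omega}\le C\delta\quad(1\le|\gamma|\le m).
\end{equation}
The scalar function $\Phi=\sum_j\iota_j(\eta^2)$ satisfies $\Phi\ge1$, since the balls
$B_{\delta/2}(q_j)$ cover $M$, and $\tn{\Phi}_\nu\le C$ by Lemma~\ref{lem:sum}. Hence
multiplication by $\Phi$ or by $\Phi^{-1}$ has norm at most $C$ with respect to
$\tn{\cdot}_\nu$.

\medskip
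\noindent{\bf The error terms.}
Put $P=\delta^{2m}L$. Its expression $P_j$ in the $j$th chart, and its frozen principal
part $A_j$, are
\[
P_j=\sum_{|\beta|\le m}\delta^{2(m-|\beta|)}a^{q_j}_\beta(\delta^2w)\,\del_w^\beta,
\qquad
A_j=\sum_{|\beta|=m}a^{q_j}_\beta(0)\,\del_w^\beta .
\]
Regarding $\eta$ as a multiplication operator, define
\[
\calE_j=P_j\eta-\eta A_j,\qquad\calE_j'=\eta P_j-A_j\eta .
\]
These are differential operators with coefficients compactly supported in $\Omega$.

\begin{lemma}\label{lem:error}
For $v\in\calC^{s+m}(\Omega)$,
\[
\|\calE_jv\|_{s,\Omega}+\|\calE'_jv\|_{s,\Omega}\le C\delta^\alpha\|v\|_{s+m,\Omega}.
\]
\end{lemma}

\begin{proof}
We have
\[
\calE_j=(P_j-A_j)\eta+[A_j,\eta],\qquad\calE'_j=\eta(P_j-A_j)-[A_j,\eta].
\]
It is therefore enough to show that the coefficients of $[A_j,\eta]$ and $P_j-A_j$ have
$\calC^s(\Omega)$ norm at most $C\delta^\alpha$. For the commutator this is
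\eqref{eq:eta}, since every term contains a derivative of $\eta$. The lower order
coefficients of $P_j-A_j$ carry a factor $\delta^2$. A leading coefficient has the form
$a(\delta^2w)-a(0)$, with $a$ bounded in $\calC^s$. Its supremum is at most
$C\delta^\alpha$ because $|\delta^2w|\le\delta$ on $\Omega$. Each derivative produces a
factor $\delta^2$, and the H\"older quotient produces a factor $\delta^{2\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Re\mu\le-1$. Proposition~\ref{prop:model} applies to all the $A_j$ with the same
constants. Put $R_j=(\mu-A_j)^{-1}$ and
\[
Gf=\sum_j\iota_j\bigl(\eta R_j(\eta f_j)\bigr).
\]
By that proposition and Lemma~\ref{lem:sum},
\begin{equation}\label{eq:G}
\tn{Gf}_{\nu+m}\le C\tn{f}_\nu\qquad\text{for }\nu=k+\alpha\text{ and }\nu=k+\alpha'.
\end{equation}
The definitions of $\calE_j$ and $\calE'_j$ can be rewritten as
\[
(\mu-P_j)\eta=\eta(\mu-A_j)-\calE_j,\qquad\eta(\mu-P_j)=(\mu-A_j)\eta-\calE'_j .
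\]
Since $\sum_j\iota_j(\eta^2u_j)=\Phi u$, it follows that
\begin{align*}
(\mu-P)G&=\Phi-Q\ \text{ on }\calC^s,&
Qf&=\textstyle\sum_j\iota_j\bigl(\calE_jR_j(\eta f_j)\bigr),\\
G(\mu-P)&=\Phi-Q'\ \text{ on }\calC^{s+m},&
Q'u&=\textstyle\sum_j\iota_j\bigl(\eta R_j(\calE'_ju_j)\bigr).
\end{align*}
Proposition~\ref{prop:model} and Lemmas~\ref{lem:sum} and \ref{lem:error} give
\[
\tn{\Phi^{-1}Qf}_s\le C\delta^\alpha\tn{f}_s,\qquad
\tn{\Phi^{-1}Q'u}_{s+m}\le C\delta^\alpha\tn{u}_{s+m}.
\]
Now fix $\delta$ so that $C\delta^\alpha\le1/2$. Then $\Phi-Q$ and $\Phi-Q'$ are both
invertible, so $\mu-P:\calC^{s+m}\to\calC^s$ is both surjective and injective. Its
inverse
\begin{equation}\label{eq:inv}
(\mu-P)^{-1}=G\sum_{i=0}^\infty(\Phi^{-1}Q)^i\,\Phi^{-1}
\end{equation}
is bounded independently of $\mu$. As $\delta$ is fixed, the same is true in the
original norms. Finally, $\lambda-L=\delta^{-2m}(\delta^{2m}\lambda-P)$, so the theorem
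holds with $\omega=-\delta^{-2m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
An admissible operator satisfies the hypotheses of Theorem~\ref{thm:B}. Put
$s'=k+\alpha'$. Then $L$ maps $\calC^{s'+m}$ to $\calC^{s'}$, the operator $G$ maps
$\calC^{s'}$ to $\calC^{s'+m}$ by \eqref{eq:G}, and $\Phi^{\pm1}$ preserve $\calC^{s'}$.
Taking closures, we see that $L$ maps $h^{s+m}$ to $h^s$, that $G$ maps $h^s$ to
$h^{s+m}$, and that $\Phi^{\pm1}$ preserve $h^s$. Hence $Q=\Phi-(\mu-P)G$ preserves the
closed subspace $h^s$, and \eqref{eq:inv} maps $h^s$ to $h^{s+m}$. Thus
$\lambda-L:h^{s+m}\to h^s$ is bijective for $\Re\lambda\le\omega$, with uniformly bounded
inverse. Lemma~\ref{lem:half} completes the proof.
\end{proof}

\begin{remark}\label{rem:conv}
On a noncompact manifold one might instead define the little spaces as the closure of
the compactly supported smooth sections, or of all smooth sections of finite norm.
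These are, respectively, the closures in $\calC^{\kappa,\alpha}$ of the compactly
supported sections of class $\calC^{\kappa,\alpha'}$, and of the sections in
$\calC^{\kappa,\alpha}$ which are locally of that class. The last proof applies unchanged
to both, because $G$ is a locally finite sum of operators, each acting within one
relatively compact ball. (With the second convention the domain need not be dense.)
\end{remark}

\begin{remark}
Beyond the hypotheses of Theorem~\ref{thm:B}, we used only that $L$ maps $h^{s+m}$ to
$h^s$. So Theorem~\ref{thm:A} remains true for operators satisfying \eqref{eq:ell}
whose coefficients are merely uniformly little H\"older of order $k+\alpha$. Also, no
step is indirect, so $\omega$ and $C$ can be computed from the bounds in the hypotheses.
\end{remark}

\section{The constant coefficient resolvent}\label{sec:model}

It remains to prove Proposition~\ref{prop:model}. Write
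$a(\xi)=\sum_{|\beta|=m}a_\beta(i\xi)^\beta$. Constants now depend only on
$n,m,N,\Lambda,c,\nu$ and the number of derivatives taken.

\medskip
\noindent{\bf The heat kernel.}
For $|\xi|=1$, the eigenvalues of $a(\xi)$ lie in a fixed compact subset of
$\{\Re z\ge c\}$. Choose a circle $Z$ in $\{\Re z\ge c/2\}$ which has this set in its
interior. By Cramer's rule, $(z-a(\xi))^{-1}$ is uniformly bounded for $z\in Z$ and
$|\xi|=1$. Differentiating Cauchy's formula
\[
e^{-a(\xi)}=\frac1{2\pi i}\oint_Ze^{-|\xi|^mz}\bigl(z-a(\xi/|\xi|)\bigr)^{-1}dz,
\qquad|\xi|\ge1,
\]
shows that each derivative of $e^{-a(\xi)}$ is bounded by a polynomial in $|\xi|$ times
$e^{-c|\xi|^m/2}$. For $|\xi|\le1$ the exponential series bounds all derivatives. Hence
$e^{-a}$ and its inverse Fourier transform $K$ are Schwartz functions with uniformly
bounded seminorms, and $\int K=I$.

The kernel $K_t(x)=t^{-n/m}K(t^{-1/m}x)$ has Fourier transform $e^{-ta(\xi)}$. So the
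operators $T_tf=K_t*f$ commute with $A$ and with derivatives, and satisfy
$\del_tT_tf=-AT_tf$ and $\sup|T_tf|\le C\sup|f|$. If $f\in\calC^\vartheta$ with
$0<\vartheta<1$, then $T_tf\to f$ uniformly as $t\to0$. Moreover, for $\beta\ne0$ we
have $\int\del^\beta K_t=0$, and therefore
\begin{equation}\label{eq:heat}
|\del^\beta T_tf(x)|
=\Bigl|\int\del^\beta K_t(y)\bigl(f(x-y)-f(x)\bigr)\,dy\Bigr|
\le C\,t^{(\vartheta-|\beta|)/m}[f]_\vartheta .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Define
\[
Rf=-\int_0^\infty e^{\mu t}\,T_tf\,dt .
\]
Since $R$ commutes with derivatives, it suffices to treat $\nu=\vartheta\in(0,1)$. The
parameter enters the estimates only through $|e^{\mu t}|\le e^{-t}$, which is why they
are uniform in $\mu$.

For $1\le|\beta|\le m$ the exponent of $t$ in \eqref{eq:heat} exceeds $-1$. We may
therefore differentiate $m$ times under the integral, and
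$\sup|\del^\beta Rf|\le C\|f\|_{\vartheta,\RR^n}$ for $|\beta|\le m$. Next let
$|\beta|=m$ and $\rho=|x-y|$. Use \eqref{eq:heat} directly for $t<\rho^m$, and use it
with one more derivative, together with the mean value inequality, for $t>\rho^m$. This
gives
\begin{align*}
|\del^\beta Rf(x)-\del^\beta Rf(y)|
&\le C[f]_\vartheta\Bigl(\int_0^{\rho^m}t^{\frac\vartheta m-1}\,dt
+\rho\int_{\rho^m}^\infty t^{\frac{\vartheta-1}m-1}\,dt\Bigr)\\
&=C[f]_\vartheta\Bigl(\frac m\vartheta+\frac m{1-\vartheta}\Bigr)\rho^\vartheta .
\end{align*}
Thus $R:\calC^\vartheta\to\calC^{\vartheta+m}$ is bounded as claimed. Finally,
\[
(\mu-A)Rf=-\int_0^\infty\del_t\bigl(e^{\mu t}T_tf\bigr)\,dt=f .
\]
Since $R$ commutes with $A$, we also have $R(\mu-A)u=u$ for $u\in\calC^{\vartheta+m}$.
\end{proof}

\end{document}
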